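# A short proof that the Gromov–Hausdorff distance between ultrametric spaces is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mémoli, Smith and Wan proved two structural theorems for Gromov–Hausdorff distances between finite ultrametric spaces. They deduced that the ordinary distance is fixed-parameter tractable in a growth parameter $\gamma$. We give a short, self-contained proof of the tractability theorem that uses neither structural theorem. It needs the growth condition on only one space, and it lowers the running time to $O(4^\gamma n^2)$. We also prove each structural theorem in a few lines.

## 1. Introduction

Unless stated otherwise, $X$ and $Y$ are nonempty ultrametric spaces with at most $n$ points each. We write $d$ for every metric, so $d(x,z)\le\max\{d(x,y),d(y,z)\}$.

A *correspondence* is a set $R\subseteq X\times Y$ that projects onto both factors. Put
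$$
\operatorname{dis}R=\max_{(x,y),(x',y')\in R}|d(x,x')-d(y,y')|,
\qquad
D=2d_{\rm GH}(X,Y)=\min_R\operatorname{dis}R .
$$
An *$\varepsilon$-correspondence* is one of distortion at most $\varepsilon$.

Let $\varepsilon\ge0$ and let $\gamma$ be a positive integer. The *second $(\varepsilon,\gamma)$-growth condition* of [MSW] requires that, for all $t\ge2\varepsilon$, each closed ball of radius $t$ contain at most $\gamma$ open balls of radius $t-2\varepsilon$. Open balls of radius $0$ mean singletons. Distinct points lie in one such closed ball and in different such open balls exactly when their mutual distances lie in $[t-2\varepsilon,t]$. So the condition is equivalent to:

> **(G)** There are no $\gamma+1$ distinct points whose mutual distances all lie in a closed interval of length $2\varepsilon$.

### Previous results

Computing $d_{\rm GH}$ is NP-hard even for ultrametric spaces (Schmiedl [S]; see [MSW, §1]). Mémoli, Smith and Wan [MSW, §§5.2.3–5.2.4] proved the following when both $X$ and $Y$ satisfy (G).

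- One can decide whether $D\le\varepsilon$ in time $O(n^2\log n\cdot2^\gamma\gamma^{\gamma+2})$.
- If $D\le\varepsilon$, one can compute $D$ in time $O(n^4\log n\cdot2^\gamma\gamma^{\gamma+2})$. A search procedure from Touli and Wang [TW] gives the alternative bound $O(n^2\log^3n\cdot2^{2\gamma}(2\gamma)^{2\gamma+2})$.

I know of no better bound for this problem and no simpler proof.

Their other main results are the structural theorems for $d_{\rm GH}$ and for the Gromov–Hausdorff ultrametric $u_{\rm GH}$, stated in Section 3. Mémoli and Wan [MW] adapted the proof of the latter to compact spaces.

### What is new

**Theorem 1.** *Suppose $X$ satisfies* (G). *No growth condition is imposed on $Y$.*

**(a)** *Given $X$, $Y$ and $\varepsilon$, one can decide whether $D\le\varepsilon$ in time $O(4^\gamma n^2)$.*

**(b)** *If $D\le\varepsilon$, one can compute $D$ and an optimal correspondence in time $O(4^\gamma n^2)$. The algorithm is given only $X$ and $Y$.*

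This implies all three bounds above. As in [MSW], arithmetic, comparisons and array accesses have unit cost. We take the inputs to be distance matrices, which can be obtained from dendrograms in time $O(n^2)$.

I retain two ideas from [TW] and [MSW]: dynamic programming over pairs consisting of a subset of one space and a tree node of the other, and the use of a range of scales of width $2\varepsilon$. For equilateral $Y$, Ivanov and Tuzhilin [IT] work with a formula related to (2) below, and with the greedy partition used in §2.3.

The simplification is to regard a correspondence as a labelling of a binary tree by *possibly overlapping* sets, and to minimize over one list of labels that depends on neither $Y$ nor $\varepsilon$. This removes four parts of the earlier proof.

| Needed in [MSW] | Why it is not needed here |
|---|---|
| A separate algorithm, a proposition and three lemmas for balls of diameter at most $\varepsilon$ (App. C.2.2) | With overlaps allowed, one identity holds at every scale. |
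| Closure of the subproblems under the recursion, and inheritance of the growth condition (App. C.2.3, C.2.6) | We only check that an optimal correspondence uses listed labels. |
| Data structures for forming and locating unions of subspaces (App. A.3–A.4) | The list is built in advance, by brute force. |
| A search over candidate values of $D$ (§5.2.4, App. C.2.7) | The recursion contains no threshold. |

Section 2 is the whole proof, including the implementation. It uses no outside result.

## 2. Proof of Theorem 1

### 2.1 Binary trees

Give each of $X$ and $Y$ a binary tree of subsets, with the whole space as root and the singletons as leaves. To split a node $B$ with at least two points, pick $b\in B$ and take as children
$$
B'=\{z\in B: d(b,z)<\operatorname{diam}B\},\qquad B''=B\setminus B'.
$$
By the ultrametric inequality, $\operatorname{diam}B=\max_{z\in B}d(b,z)$, so both children are nonempty. The same inequality shows that every distance between $B'$ and $B''$ equals $\operatorname{diam}B$. Each tree has fewer than $2n$ nodes and is built, with its diameters, in time $O(n^2)$.

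A set with at least two points meets both children of the smallest node containing it. Hence
$$
\text{every nonempty set has the same diameter as the smallest node containing it.}\tag{1}
$$

### 2.2 Correspondences are labellings

Given a correspondence $R$, label each node $B$ of the tree of $Y$ by
$$
A_B=\{x\in X:(x,y)\in R\text{ for some }y\in B\}.
$$
The labels are nonempty, $A_Y=X$, and $A_B=A_{B'}\cup A_{B''}$. Conversely, every labelling with these three properties comes from a unique correspondence, which is read off at the leaves.

For nonempty $U,V\subseteq X$ and an internal node $B$, put
$$
c_B(U,V)=\max_{x\in U,\;x'\in V}|d(x,x')-\operatorname{diam}B|.
$$
Group the terms in the definition of $\operatorname{dis}R$ by the smallest node containing $y$ and $y'$. This gives
$$
\operatorname{dis}R=\max\Big\{\max_{B\text{ leaf}}\operatorname{diam}A_B,\ \max_{B\text{ internal}}c_B(A_{B'},A_{B''})\Big\}.\tag{2}
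$$

### 2.3 A short list of labels suffices

Fix an integer $k\ge1$. Partition each node $C$ of the tree of $X$ into $\min\{k,|C|\}$ *cells* as follows: start with $C$ itself, and repeatedly replace a piece of largest diameter by its two children.

A *$k$-pair* is a pair $(U,V)$ of nonempty unions of cells of the same node $C$. The sets $U$ and $V$ may overlap. There are fewer than $2n\,4^k$ such pairs.

Call a correspondence *$k$-simple* if $(A_{B'},A_{B''})$ is a $k$-pair at every internal node $B$. For example, $X\times Y$ is $k$-simple. Let $D_k\ge D$ be the least distortion of a $k$-simple correspondence. Finally, let $s_k(C)$ be the largest diameter of a cell of $C$, and put
$$
r_k=\min_{C:\,|C|>k}\big(\operatorname{diam}C-s_k(C)\big),\qquad\min\emptyset=\infty .
$$

**Lemma 2.** *If $2D<r_k$, then $D_k=D$.*

*Proof.* We show that an optimal correspondence $R$ is $k$-simple. Let $B$ be an internal node of the tree of $Y$, and let $t=\operatorname{diam}B$. Let $C$ be the smallest node of the tree of $X$ containing $A_B$. By (1),
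$$
\operatorname{diam}C=\operatorname{diam}A_B\le t+D.
$$
Suppose a cell of $C$ contains points $x\in A_{B'}$ and $x'\notin A_{B'}$. This cell is not a singleton, so $|C|>k$. Choose $(x,y),(x',y')\in R$ with $y\in B'$. Necessarily $y'\notin B'$, so the smallest node containing $y$ and $y'$ contains $B$. Thus $d(y,y')\ge t$, and
$$
s_k(C)\ge d(x,x')\ge t-D.
$$
Subtracting gives $r_k\le2D$, a contradiction. So $A_{B'}$ is a union of cells of $C$. The same argument applies to $A_{B''}$. ∎

**Lemma 3.** *If $X$ satisfies* (G), *then $2\varepsilon<r_\gamma$.*

*Proof.* Let $|C|>\gamma$. Form the $\gamma$ cells of $C$, and continue the splitting for one more step. The diameters of the successively split pieces are nonincreasing, starting at $\operatorname{diam}C$ and ending at $s_\gamma(C)$.

Choose a point in each of the resulting $\gamma+1$ pieces. The distance between two of them is the diameter of the piece whose split separated them. All these distances therefore lie in $[s_\gamma(C),\operatorname{diam}C]$. By (G), this interval has length greater than $2\varepsilon$. ∎

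### 2.4 Minimizing over the list

**Lemma 4.** *One can compute $r_k$, $D_k$ and a correspondence of distortion $D_k$ in time $O(4^kn^2)$.*

*Proof.* Finding the cells and $r_k$ takes time $O(k^2n)$.

Call $A$ a *$k$-set* if $(A,A)$ is a $k$-pair. The entries of a $k$-pair and their union are $k$-sets, and so is $X$. For each $k$-set $A$ and each node $B$ of the tree of $Y$, define $F(A,B)=\operatorname{diam}A$ if $B$ is a leaf, and otherwise
$$
F(A,B)=\min_{\substack{(U,V)\text{ a }k\text{-pair}\\U\cup V=A}}\max\big\{F(U,B'),\,F(V,B''),\,c_B(U,V)\big\}.\tag{3}
$$
The subtrees at $B'$ and $B''$ can be labelled independently. So, by induction, $F(A,B)$ is the minimum of the expression in (2) over labellings of the subtree at $B$ that have top label $A$ and use only $k$-pairs. In particular, $F(X,Y)=D_k$.

To evaluate (3), list the $k$-pairs node by node, allowing repetitions. The list has $m<2n\,4^k$ entries. Spend $O(n)$ time on each entry $(U,V)$, as follows.

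- Write $U$, $V$ and $U\cup V$ as bit strings of length $|X|$. Insert them into a common binary trie, so that equal sets receive the same index.
- In one upward pass, mark which nodes of the tree of $X$ meet $U$ and which meet $V$. The distances between $U$ and $V$ are the diameters of the nodes with one child meeting $U$ and the other meeting $V$, together with $0$ if $U\cap V\ne\emptyset$. Store the least of these, $\ell$, and the greatest, $h$.

Now $c_B(U,V)=\max\{h-\operatorname{diam}B,\ \operatorname{diam}B-\ell\}$ is available in constant time, and $\operatorname{diam}A$ is the value $h$ stored for $(A,A)$.

Process the tree of $Y$ upwards. At each node $B$, one scan of the list computes $F(A,B)$ for all $A$. The total time is $O(mn)=O(4^kn^2)$. Following the minimizing pairs down from the root gives the correspondence. ∎

### 2.5 The algorithms

Apply Lemma 4 for $k=1,2,\dots$, with the following stopping rules.

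**(a)** Stop when $2\varepsilon<r_k$, and answer yes exactly when $D_k\le\varepsilon$. If $D\le\varepsilon$, then $D_k=D$ by Lemma 2. If $D>\varepsilon$, then $D_k\ge D>\varepsilon$. So the answer is correct. By Lemma 3, we stop at some $k\le\gamma$.

**(b)** Stop when $2D_k<r_k$, and return $D_k$ with its correspondence. At that point $2D\le2D_k<r_k$, so $D_k=D$ by Lemma 2. If $D\le\varepsilon$, Lemmas 3 and 2 give $2D_\gamma=2D\le2\varepsilon<r_\gamma$. So again we stop at some $k\le\gamma$.

In both cases the time is $\sum_{k\le\gamma}O(4^kn^2)=O(4^\gamma n^2)$. This proves Theorem 1. ∎

## 3. The structural theorems

We include these so that all the main results of [MSW] are covered. Their original proofs were already much shorter than that of the tractability theorem.

### 3.1 The Gromov–Hausdorff ultrametric

Put $\Lambda(a,b)=\max\{a,b\}$ for $a\ne b$, and $\Lambda(a,a)=0$. Following [MSW], define
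$$
\operatorname{dis}_\infty R=\max_{(x,y),(x',y')\in R}\Lambda\big(d(x,x'),d(y,y')\big),
\qquad u_{\rm GH}(X,Y)=\min_R\operatorname{dis}_\infty R.
$$
For $t\ge0$, let $q_t(a)=a$ if $a>t$, and $q_t(a)=0$ otherwise. The *closed quotient* $X/t$ identifies points at distance at most $t$. Its metric is $d([x],[x'])=q_t(d(x,x'))$.

**Theorem 5** ([MSW, Theorem 3]). $\;u_{\rm GH}(X,Y)=\min\{t\ge0: X/t\text{ is isometric to }Y/t\}$.

*Proof.* We have
$$
\Lambda(a,b)\le t\iff q_t(a)=q_t(b),
$$
since both sides say that $a=b$ or $a,b\le t$. Thus $\operatorname{dis}_\infty R\le t$ exactly when the image of $R$ in $X/t\times Y/t$ has distortion zero. Every correspondence between the quotients is the image of a correspondence, namely its preimage. The correspondences of distortion zero are the graphs of isometries, because they preserve all distances, including $0$. Hence $u_{\rm GH}(X,Y)\le t$ if and only if $X/t$ and $Y/t$ are isometric. ∎

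This one equivalence replaces the two constructions in [MSW] and the separate argument that the minimum is attained.

**Zarichnyi's definition.** In [Z], $u_{\rm GH}$ is the infimum of Hausdorff distances between copies of $X$ and $Y$ in a common ultrametric space $Z$. Theorem 5 also holds with that definition.

Indeed, copies at Hausdorff distance at most $t$ meet the same closed $t$-balls of $Z$. So $X/t$ and $Y/t$ are the same subspace of $Z/t$.

Conversely, identify $X/t$ with $Y/t$ by an isometry. If $t=0$, take $Z=X$. Otherwise extend the two metrics to $X\sqcup Y$ by $d(x,y)=\max\{t,d([x],[y])\}$. Each relation $d\le s$ is transitive: for $s<t$ it never links $X$ to $Y$, and for $s\ge t$ it is pulled back from the common quotient. So $d$ is an ultrametric, and the Hausdorff distance between $X$ and $Y$ is $t$.

**Computation.** The $O(n\log n)$ algorithm follows exactly as in [MSW], and I claim nothing new for this step. The inputs are the trees of closed balls, labelled by diameter. Two spaces are isometric exactly when these labelled trees are isomorphic. The tree of $X/t$ is obtained by collapsing each maximal subtree with labels at most $t$ to a leaf labelled $0$.

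Sort the labels, replace them by their ranks, and binary search over them for $t$. Each test takes $O(n)$ time, because isomorphism of rooted trees with $O(n)$ nodes and integer labels in a range of size $O(n)$ is decidable in linear time [AHU, Theorem 3.3 and its corollary].

### 3.2 The ordinary distance

**Theorem 6** ([MSW, Theorem 4]). *Let $t=\operatorname{diam}Y$, and suppose $|\operatorname{diam}X-t|\le\varepsilon<t$. Let $X_1,\dots,X_M$ be the open balls of radius $t-\varepsilon$ in $X$, and let $Y_1,\dots,Y_N$ be the open balls of radius $t$ in $Y$. The following are equivalent.*

1. *There is an $\varepsilon$-correspondence between $X$ and $Y$.*
2. *There is a surjection $\Psi:\{1,\dots,M\}\to\{1,\dots,N\}$ such that, for every $j$, there is an $\varepsilon$-correspondence between $\bigcup_{\Psi(i)=j}X_i$ and $Y_j$.*

The proof is the original argument, shortened by using covers as in §2.2.

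*Proof.* A correspondence $R$ is the same thing as a cover of $X$ by nonempty sets $A_1,\dots,A_N$ together with correspondences $R_j$ between $A_j$ and $Y_j$. Distances between different $Y_j$ equal $t$, and distances in $X$ are at most $t+\varepsilon$. Hence $\operatorname{dis}R\le\varepsilon$ exactly when every $R_j$ has distortion at most $\varepsilon$ and
$$
d(x,x')\ge t-\varepsilon\qquad\text{for all }x\in A_j,\ x'\in A_l,\ j\ne l.
$$
Since $t-\varepsilon>0$, the displayed condition says that each $X_i$ meets exactly one $A_j$. Equivalently, $A_j=\bigcup_{\Psi(i)=j}X_i$ for all $j$, for some surjection $\Psi$. ∎

## References

[AHU] A. V. Aho, J. E. Hopcroft and J. D. Ullman, *The Design and Analysis of Computer Algorithms*, Addison-Wesley, 1974.

[IT] A. O. Ivanov and A. A. Tuzhilin, *The Gromov–Hausdorff distances between simplexes and ultrametric spaces*, arXiv:1907.03828.

[MSW] F. Mémoli, Z. Smith and Z. Wan, *The Gromov–Hausdorff distance between ultrametric spaces: its structure and computation*, arXiv:2110.03136. Numbering refers to the October 2021 version.

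[MW] F. Mémoli and Z. Wan, *On $p$-metric spaces and the $p$-Gromov–Hausdorff distance*, arXiv:1912.00564.

[S] F. Schmiedl, *Computational aspects of the Gromov–Hausdorff distance and its application in non-rigid shape matching*, Discrete Comput. Geom. 57 (2017), 854–880.

[TW] E. Farahbakhsh Touli and Y. Wang, *FPT-algorithms for computing Gromov–Hausdorff and interleaving distances between trees*, arXiv:1811.02425.

[Z] I. Zarichnyi, *Gromov–Hausdorff ultrametric*, arXiv:math/0511437.
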